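\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{\bf CP Violation in Inclusive Double-Charm \boldmath$B_s$\unboldmath\ Decays:\\
The Mixing Phase with a Calculable Penguin Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The search for new physics in the $B^0_s$--$\bar B^0_s$ mixing phase $\phi_s$ is
ultimately limited by penguin effects. In $B^0_s\to J/\psi\phi$ they are controlled with
the $SU(3)$ flavour symmetry, which leaves an error of 2~mrad or more. We show that the
penguin shift can be calculated, without any flavour symmetry, for the sum over all
double-charm final states. Strong phases and the CP content of the sample drop out of
the measured phase. The shift is a ratio of short-distance coefficients, plus a
small hadronic remainder that we obtain in closed form through order $1/m_b$. Assuming
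quark--hadron duality, as in the prediction of $\Delta\Gamma_s$, and assigning a
$100\%$ error to the remainder, we find
$\Delta\phi_s=(-1.3\pm0.3_{\rm pert}\pm0.2_{\rm had})$~mrad. In the Standard Model this
corresponds to a theoretical error of $1\%$ on the angle $\delta\gamma$. We also derive
a bound on the effect of a non-uniform acceptance. The measurement has not yet been
made; its natural place is a future $Z$ factory.
\end{abstract}

\section{INTRODUCTION}\label{sec:intro}

Since $B^0_s$--$\bar B^0_s$ oscillations were resolved in 2006, their CP-violating phase
has been one of the main probes of new physics (NP). In the notation of Fleischer's
lectures \cite{RF}, a NP contribution to the mixing amplitude is described by
\begin{equation}\label{NP}
M_{12}=M_{12}^{\rm SM}\left(1+\kappa_se^{i\sigma_s}\right),\qquad
\phi_s=-2\delta\gamma+\phi_s^{\rm NP},\qquad \kappa_s\geq|\sin\phi_s^{\rm NP}|,
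\end{equation}
where $2\delta\gamma\approx37$~mrad in the Standard Model (SM). As stressed in
Ref.~\cite{RF}, the constraint from $\phi_s$ needs no lattice input, but will at some
point be limited by penguin topologies. The ``golden'' decay $B^0_s\to J/\psi\phi$
measures only $\phi_s+\Delta\phi_s$, where $\Delta\phi_s$ is a hadronic phase shift.

The established way to determine this shift uses $b\to c\bar cd$ control channels and the
$SU(3)$ flavour symmetry \cite{FFM}. A recent global analysis assigns an error of 2~mrad to
$SU(3)$ breaking alone \cite{DFM}. From $B^0_d\to J/\psi\rho^0$, LHCb obtains
$\Delta\phi_s=(5.0\pm4.6)$~mrad in the symmetry limit, and central values between $-7.8$
and $+7.8$~mrad when $SU(3)$ breaking is allowed for \cite{LHCb}. An operator product
expansion of the up-quark loop avoids the symmetry, but gives only an upper limit of
about $1^\circ\approx17$~mrad \cite{FNW}.

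Inclusive observables offer a different avenue. The semileptonic asymmetry
${\cal A}_{\rm SL}$ is predicted very accurately \cite{ASL,NNLO} and could serve as a
reference for the golden mode \cite{Lenz}. However, it responds to $\phi_s$ only with the
slope $\Delta\Gamma_s/\Delta M_s\approx0.005$. An accuracy of 0.4~mrad would require a
measurement of ${\cal A}_{\rm SL}$ to $2\times10^{-6}$. Much larger asymmetries occur in
partially inclusive channels, as was pointed out by Beneke, Buchalla and Dunietz
\cite{BBD-CP}, whose paper is the closest to ours. They included penguins in
charmless $B_d$ decays. For double-charm $B_s$ decays, they estimated the dilution of the
asymmetry and treated the penguins as having the weak phase of the tree amplitude, which
amounts to setting $\Delta\phi_s=0$.

Here we calculate this shift, with the result
\begin{equation}\label{main}
\Delta\phi_s(B_s\to X_{c\bar c})=
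\left(-1.3\pm0.3_{\rm pert}\pm0.2_{\rm had}\right)\mbox{mrad}.
\end{equation}
The total error is five times smaller than the $SU(3)$ error quoted above, and the slope
of the asymmetry is more than fifty times that of ${\cal A}_{\rm SL}$. The required diagrams are
familiar from the decay matrix element $\Gamma_{12}$ \cite{ASL,BBD-DG,BBGLN}, where all
final states are summed. The new elements are the weak phase of the double-charm part,
the observation that most of it is independent of hadronic matrix elements, and the
control of samples that are not perfectly inclusive.

The outline is as follows: in Section~\ref{sec:form}, we express the shift through
real inclusive quantities, which we calculate in Section~\ref{sec:calc}. The numerical
analysis is given in Section~\ref{sec:num}. In Section~\ref{sec:acc}, we bound the
effect of a non-uniform acceptance, while we turn to the search for NP in
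Section~\ref{sec:NP}. We conclude in Section~\ref{sec:concl}. Throughout, NP is allowed
in $M_{12}$, whereas the decay amplitudes are those of the SM.

\section{CP VIOLATION IN A SUM OVER FINAL STATES}\label{sec:form}

\subsection{Decay Amplitudes}
With $\lambda_j=V_{js}^\ast V_{jb}$ and the unitarity of the CKM matrix, the low-energy
effective Hamiltonian for $b\to s$ transitions reads
\begin{equation}\label{Heff}
{\cal H}_{\rm eff}=\frac{G_{\rm F}}{\sqrt2}\lambda_c\left({\cal T}+\zeta{\cal P}\right),
\qquad
\zeta\equiv\frac{\lambda_u}{\lambda_c}\simeq\frac{\lambda^2R_b}{1-\lambda^2}\,e^{-i\gamma},
\end{equation}
where $|\zeta|\approx0.02$, $R_b$ and $\gamma$ are the usual side and angle of the
unitarity triangle, and
\begin{equation}
{\cal T}=C_1Q_1^c+C_2Q_2^c+\sum_{k=3}^{10}C_kQ_k+C_{8g}Q_{8g}.
\end{equation}
The operator ${\cal P}$ is the same expression with $Q^c_{1,2}\to Q^u_{1,2}$. We use the
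four-quark basis of Refs.~\cite{RF,BBL}, in which $C_2\approx1$, and $Q_{8g}$ is the
chromomagnetic operator. We choose $\lambda_c$ real, so that
$\delta\gamma=-\arg(1+\zeta)$.

Let $X_{c\bar c}$ be the set of hadronic final states that contain a $c\bar c$ pair, as open
charm or as charmonium, and have no net charm or strangeness. The CP operator $\Theta$
maps this set to itself. It is unitary with $\Theta^2=1$, and hence Hermitian. We collect
the amplitudes generated by ${\cal T}$ and ${\cal P}$ in two vectors $|T\rangle$ and
$|P\rangle$ of the corresponding Hilbert space, normalized so that squared norms are
decay rates. Writing $({\cal CP})|B^0_s\rangle=e^{i\phi_{\rm CP}}|\bar B^0_s\rangle$, the
CP invariance of the strong interactions implies
\begin{align}
\bar A_f&\equiv A(\bar B^0_s\to f)=\langle f|T\rangle+\zeta\langle f|P\rangle,\label{Abar}\\
A_f&\equiv A(B^0_s\to f)=e^{i\phi_{\rm CP}}
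\left[\langle f|\Theta|T\rangle+\zeta^\ast\langle f|\Theta|P\rangle\right].\label{A}
\end{align}
In the same convention, $\arg M_{12}=\pi+\phi_s-\phi_{\rm CP}$ \cite{RF}.

\subsection{Time-Dependent Rates and the Effective Mixing Phase}
Suppose that each final state is counted with a weight $w(f)\geq0$, which takes the same
value for CP-conjugate states. The inclusive measurement corresponds to $w=1$. We sum the
standard time-dependent rates over $f$, as in Ref.~\cite{BBD-CP}, and neglect the
${\cal O}(10^{-5})$ CP violation in mixing. With
$\Delta\Gamma_s=\Gamma_{\rm L}-\Gamma_{\rm H}$, the rates $\Gamma$ and $\bar\Gamma$ of
initial $B^0_s$ and $\bar B^0_s$ mesons satisfy
\begin{align}
\Gamma(t)+\bar\Gamma(t)&=Ne^{-\Gamma_st}\left[\cosh(\Delta\Gamma_st/2)+
{\cal A}_{\Delta\Gamma}\sinh(\Delta\Gamma_st/2)\right],\\
\Gamma(t)-\bar\Gamma(t)&=Ne^{-\Gamma_st}\left[{\cal A}_{\rm CP}^{\rm dir}\cos(\Delta M_st)+
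{\cal A}_{\rm CP}^{\rm mix}\sin(\Delta M_st)\right],
\end{align}
where $N=\sum_fw(f)(|A_f|^2+|\bar A_f|^2)$ and
\begin{equation}\label{Z}
{\cal A}_{\Delta\Gamma}+i{\cal A}_{\rm CP}^{\rm mix}=
\frac{2}{N}\,e^{-i\arg M_{12}}\sum_fw(f)A_f^\ast\bar A_f .
\end{equation}
Since $w$ commutes with $\Theta$, the product $w\Theta$ is Hermitian. If we insert
(\ref{Abar}) and (\ref{A}), the phase $\phi_{\rm CP}$ cancels, and we obtain
\begin{equation}\label{Z2}
{\cal A}_{\Delta\Gamma}+i{\cal A}_{\rm CP}^{\rm mix}=
-\frac{2}{N}\langle T|w\Theta|T\rangle\,e^{-i\phi_s}
\left(1+2p_w\zeta+p'_w\zeta^2\right),
\end{equation}
with the {\it real} parameters
\begin{equation}\label{pdef}
p_w=\frac{{\rm Re}\,\langle T|w\Theta|P\rangle}{\langle T|w\Theta|T\rangle},\qquad
p'_w=\frac{\langle P|w\Theta|P\rangle}{\langle T|w\Theta|T\rangle}.
\end{equation}
The prefactor in (\ref{Z2}) is real as well. Up to terms of ${\cal O}(\zeta)$, it is given
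by the dilution
\begin{equation}
D_w=\frac{\langle T|w\Theta|T\rangle}{\langle T|w|T\rangle},
\end{equation}
i.e.\ the CP-even minus the CP-odd fraction of the sample (see also Ref.~\cite{DFN}).
It cancels in the ratio of the two observables:
\begin{equation}\label{tan}
-\frac{{\cal A}_{\rm CP}^{\rm mix}}{{\cal A}_{\Delta\Gamma}}=\tan(\phi_s+\Delta\phi_s),
\qquad
\Delta\phi_s=-\arg\left(1+2p_w\zeta+p_w'\zeta^2\right).
\end{equation}
This relation holds for arbitrary final-state interactions. We drop the label $w$ in the
inclusive case. As we shall see in Section~\ref{sec:acc}, the $p'$ term contributes at
most about $0.01$~mrad. Consequently,
\begin{equation}\label{shift}
\Delta\phi_s=2\delta\gamma\,p\left[1+{\cal O}(\zeta)\right],
\end{equation}
and our task is to calculate the single number $p$.

\section{CALCULATION OF THE PENGUIN SHIFT}\label{sec:calc}

For $w=1$, the sum in (\ref{Z}) is the double-charm part of $\Gamma_{12}$. We calculate it
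from the $c\bar c$ cuts of the $\Delta B=2$ forward amplitude with the heavy-quark
expansion. This step assumes local quark--hadron duality, as in
Refs.~\cite{BBD-CP,BBD-DG}. The same assumption leads to a prediction of $\Delta\Gamma_s$
\cite{NNLO}, which is dominated by the same final states and agrees with experiment.

\subsection{Effective Couplings}
In the interference term both strange-quark fields are soft, so that the $c\bar c$ pair
carries a momentum $q$ with $q^2\approx m_b^2$. The operators without charm fields
create this pair through a gluon of the same large virtuality, and their effect is
local. The perturbative treatment of such loops goes back to Ref.~\cite{BSS}. The
operator ${\cal P}$ can therefore be replaced by
\begin{align}
{\cal O}(l,r)={}&(\bar s_\alpha b_\alpha)_{\rm V-A}
\left[l_1(\bar c_\beta c_\beta)_{\rm V-A}+r_1(\bar c_\beta c_\beta)_{\rm V+A}\right]
\nonumber\\
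&+(\bar s_\alpha b_\beta)_{\rm V-A}
\left[l_2(\bar c_\beta c_\alpha)_{\rm V-A}+r_2(\bar c_\beta c_\alpha)_{\rm V+A}\right],
\label{Olr}
\end{align}
where, because of $\frac32e_c=1$,
\begin{equation}\label{lr}
\begin{aligned}
l_1&=C_3+C_9-v/3,&\qquad l_2&=C_4+C_{10}+v,\\
r_1&=C_5+C_7-v/3,& r_2&=C_6+C_8+v.
\end{aligned}
\end{equation}
The quantity $v$ contains the one-loop penguin contractions, including the up-quark
loop, and the chromomagnetic operator. We take it from the penguin kernel of
Ref.~\cite{BBNS} in the NDR scheme, evaluated at $q^2=m_b^2$:
\begin{align}
v=\frac{\alpha_s}{8\pi}\Bigl\{&C_2\left[\tfrac43L+\tfrac23-G(0)\right]
+C_3\left[\tfrac83L+\tfrac43-G(0)-G(1)\right]\nonumber\\
&+(C_4+C_6)\left[\tfrac{20}3L-3G(0)-G(z)-G(1)\right]-2C_{8g}^{\rm eff}\Bigr\}.\label{v}
\end{align}
Here $L=\ln(m_b/\mu)$, $z=m_c^2/m_b^2$, and
\begin{equation}
G(s)=-4\int_0^1{\rm d}u\,u(1-u)\ln\left[s-u(1-u)-i0\right].
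\end{equation}
The chromomagnetic term has the form (\ref{Olr}) because of the Gordon identity: the
additional structure $(p_b+p_s)^\mu=q^\mu+2p_s^\mu$ vanishes against the conserved charm
current for $p_s\to0$. As a check, the $C_2L$ term in (\ref{v}) cancels the running
$\mu\,{\rm d}C_4/{\rm d}\mu=\alpha_sC_2/(6\pi)+\ldots$\,.

After a Fierz transformation, the current--current part of ${\cal T}$ is ${\cal O}(C,0)$,
with $C=(C_1,C_2)$. Since these coefficients and the $c\bar c$ cut are real, only
${\rm Re}\,v$ enters $p$ at first order in the penguin couplings. In the rest of this
section, $l$ and $r$ denote the real parts of (\ref{lr}).

\subsection{Heavy-Quark Expansion}
We need the interference of two operators of the form (\ref{Olr}). Let us first consider the
colour. If $J$ is the matrix $\bar s_\alpha\gamma_\mu(1-\gamma_5)b_\beta$, a pair of
couplings $x=(x_1,x_2)$ acts on the charm line as $x_1\,{\rm tr}J+x_2J$. The trace around
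the charm loop gives $k_1({\rm tr}J)^2+k_2\,{\rm tr}(JJ)$, with
\begin{equation}\label{k}
k_1(x,y)=3x_1y_1+x_1y_2+x_2y_1,\qquad k_2(x,y)=x_2y_2.
\end{equation}

Next we turn to the Dirac structure. With $\hat z=m_c^2/q^2$, the angular average over the
two charm momenta is
\begin{equation}
\overline{p_1^\mu p_2^\nu}=\tfrac1{12}
\left[(1-4\hat z)q^2g^{\mu\nu}+2(1+2\hat z)q^\mu q^\nu\right].
\end{equation}
For equal chiralities, the symmetric part of the spin trace is
$2(p_1^\mu p_2^\nu+p_1^\nu p_2^\mu-g^{\mu\nu}p_1\cdot p_2)$, while the antisymmetric part
averages to zero. For opposite chiralities the trace is $-2m_c^2g^{\mu\nu}$. Including the
phase space and dropping a common factor $-2/3$, we obtain
\begin{align}
W_{\rm LL}^{\mu\nu}=W_{\rm RR}^{\mu\nu}&=\sqrt{1-4\hat z}
\left[(1-\hat z)q^2g^{\mu\nu}-(1+2\hat z)q^\mu q^\nu\right],\label{WLL}\\
W_{\rm LR}^{\mu\nu}&=\sqrt{1-4\hat z}\;3m_c^2\,g^{\mu\nu}.\label{WLR}
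\end{align}

These tensors are contracted with the two $b\to s$ currents. The result involves
\begin{equation}
Q=(\bar sb)_{\rm V-A}(\bar sb)_{\rm V-A},\quad
Q_S=(\bar sb)_{\rm S+P}(\bar sb)_{\rm S+P},\quad
R_1=\frac{m_s}{m_b}(\bar sb)_{\rm S+P}(\bar sb)_{\rm S-P},
\end{equation}
as well as $R_2$ and $R_3$, which follow from $Q$ and $Q_S$ by inserting
$\overleftarrow D_\rho D^\rho/m_b^2$ in one bilinear \cite{BBD-DG}. These operators come
with $k_1$. Their colour-rearranged partners, marked by a tilde, come with $k_2$, and the
Fierz identity gives $\tilde Q=Q$. Through order $1/m_b$, the equations of motion and
$q^2=m_b^2+2p_b\cdot p_s$ lead to the replacements
\begin{equation}
\begin{aligned}
g^{\mu\nu}&\to Q,&\qquad q^\mu q^\nu&\to-m_b^2(Q_S-2R_1),\\
(q^2/m_b^2-1)\,Q&\to-2R_2,& (q^2/m_b^2-1)\,Q_S&\to-2R_3.
\end{aligned}
\end{equation}
We now expand (\ref{WLL}) and (\ref{WLR}) around $q^2=m_b^2$, remove the factor
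$m_b^2\sqrt{1-4z}$, and take matrix elements between the $\bar B^0_s$ and $B^0_s$ states.
This yields, respectively,
\begin{align}
X_1&=(1-z)\langle Q\rangle+(1+2z)\langle Q_S-2R_1-2R_2\rangle
-\frac{12z^2}{1-4z}\langle R_2+2R_3\rangle,\label{X}\\
Y_1&=3z\langle Q\rangle-\frac{12z^2}{1-4z}\langle R_2\rangle.\label{Y}
\end{align}
The quantities $X_2$ and $Y_2$ are the same expressions with tildes. The interference of
${\cal O}(l,r)$ and ${\cal O}(l',r')$ is therefore
\begin{equation}\label{form}
{\rm Re}\,\langle O|\Theta|O'\rangle={\cal N}\sum_{i=1}^2
\Bigl\{\left[k_i(l,l')+k_i(r,r')\right]X_i+\left[k_i(l,r')+k_i(r,l')\right]Y_i\Bigr\},
\end{equation}
with ${\cal N}=G_{\rm F}^2m_b^2\lambda_c^2\sqrt{1-4z}/(24\pi M_{B_s})$. For $l=l'=C$ and
$r=r'=0$, this is $\Delta\Gamma_s/2$. It agrees with Eqs.~(14)--(16) of
Ref.~\cite{BBD-DG}, including the $1/m_b$ terms, once $\tilde Q_S$ is expressed through
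$R_0=Q_S+\tilde Q_S+Q/2$.

\subsection{Cancellation of the Hadronic Matrix Elements}
The numerator and the denominator of $p$ each receive sizeable QCD and power corrections.
Most of these cancel in the ratio. For any real number $p_0$, the definition (\ref{pdef})
gives the identity
\begin{equation}\label{split}
p=p_0+p_{\rm had},\qquad
p_{\rm had}=\frac{{\rm Re}\,\langle T|\Theta|P-p_0T\rangle}{\langle T|\Theta|T\rangle}.
\end{equation}
We choose $p_0$ so that the dominant left-handed operator is absent from
${\cal P}-p_0{\cal T}$. At first order in the penguin couplings, this requires
\begin{equation}\label{p0}
p_0=\frac{l_2}{C_2}=\frac{C_4+C_{10}+{\rm Re}\,v}{C_2}.
\end{equation}
The difference ${\cal P}-p_0{\cal T}$ then has the left-handed couplings $(l_1-p_0C_1,0)$
and the right-handed couplings $r$. Using (\ref{k}) and (\ref{form}), we arrive at
\begin{equation}\label{phad}
p_{\rm had}=\frac{(3C_1+C_2)\left[(l_1-p_0C_1)X_1+r_1Y_1\right]+r_2\left(C_1Y_1+C_2Y_2\right)}
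{(3C_1^2+2C_1C_2)X_1+C_2^2X_2}.
\end{equation}

Equations (\ref{shift}) and (\ref{split})--(\ref{phad}) are our main analytic result. The
term $p_0$ contains no hadronic matrix element. It multiplies the full tree amplitude,
so that gluon corrections to the charm loop, power corrections and violations of duality
can affect $p$ only through $p_{\rm had}$.

The remainder $p_{\rm had}$ is small because $X_2$, which dominates the denominator, is
absent from the numerator. The $X_1$ term is multiplied by the colour-suppressed
combination $3C_1+C_2$ and by the small mismatch $l_1-p_0C_1$ between the colour structures
of the penguin and tree operators. The $Y_i$ terms require a chirality flip on both
charm lines and are proportional to $m_c^2/m_b^2$.

\section{NUMERICAL ANALYSIS}\label{sec:num}

\subsection{Central Value}
Only ratios of matrix elements enter (\ref{phad}), and we will assign a large error to
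the result. It is hence sufficient to use factorization \cite{BBD-DG}. In units of
$f_{B_s}^2M_{B_s}^2$,
\begin{equation}
\begin{gathered}
\langle Q\rangle=\tfrac83,\quad \langle Q_S\rangle=-\tfrac53\chi,\quad
\langle\tilde Q_S\rangle=\tfrac13\chi,\quad
\langle R_1\rangle=\frac{7m_s}{3m_b},\quad \langle\tilde R_1\rangle=\frac{5m_s}{3m_b},\\
\langle R_2\rangle=-\langle\tilde R_2\rangle=-\tfrac23\Delta,\quad
\langle R_3\rangle=\tfrac76\Delta,\quad \langle\tilde R_3\rangle=\tfrac56\Delta,
\end{gathered}
\end{equation}
where $\chi=M_{B_s}^2/(m_b+m_s)^2$ and $\Delta=M_{B_s}^2/m_b^2-1$. With
$M_{B_s}=5.37$~GeV, $m_b=4.8$~GeV, $m_s=0.1$~GeV and $z=0.07$, we obtain
\begin{equation}
X_1=0.44,\qquad X_2=2.43,\qquad Y_1=0.57,\qquad Y_2=0.55.
\end{equation}
The loop functions are $G(0)=10/9+2\pi i/3$, $G(z)=1.46+2.03\,i$ and $G(1)=0.15$. The
Wilson coefficients and the resulting values of $p$ are collected in Table~\ref{tab}.
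For $\mu=m_b$, we have
\begin{equation}\label{pnum}
p_0=-0.030,\qquad
p_{\rm had}=\frac{-0.0010\,X_1+0.0118\,Y_1-0.0428\,Y_2}{-0.302\,X_1+1.169\,X_2}=-0.006.
\end{equation}
Five sixths of the shift are thus given by the short-distance term.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccccccc}
$\mu$&$\alpha_s$&$C_1$&$C_2$&$C_3$&$C_4$&$C_5$&$C_6$\\ \hline
$m_b/2$&0.286&$-0.295$&1.137&0.021&$-0.051$&0.010&$-0.065$\\
$m_b$&0.224&$-0.190$&1.081&0.014&$-0.036$&0.009&$-0.042$\\
$2m_b$&0.186&$-0.113$&1.045&0.009&$-0.025$&0.007&$-0.027$
\end{tabular}

\medskip
\begin{tabular}{c|ccccc|c}
$\mu$&$C_7$&$C_8$&$C_9$&$C_{10}$&$C_{8g}^{\rm eff}$&${\rm Re}\,v$\\ \hline
$m_b/2$&$-0.0002$&0.0007&$-0.0103$&0.0026&$-0.169$&$+0.0109$\\
$m_b$&$-0.0001$&0.0005&$-0.0097$&0.0017&$-0.151$&$+0.0019$\\
$2m_b$&$+0.0001$&0.0003&$-0.0093$&0.0011&$-0.136$&$-0.0050$
\end{tabular}

\medskip
\begin{tabular}{c|cccc|ccc}
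$\mu$&$l_1$&$l_2$&$r_1$&$r_2$&$p_0$&$p_{\rm had}$&$p$\\ \hline
$m_b/2$&0.0071&$-0.0375$&0.0062&$-0.0534$&$-0.033$&$-0.008$&$-0.041$\\
$m_b$&0.0037&$-0.0324$&0.0083&$-0.0396$&$-0.030$&$-0.006$&$-0.036$\\
$2m_b$&0.0014&$-0.0289$&0.0088&$-0.0317$&$-0.028$&$-0.005$&$-0.033$
\end{tabular}
\caption{The Wilson coefficients of Ref.~\cite{BBNS} in the NDR scheme, the effective
couplings (\ref{lr}), and the penguin parameter. The four-quark coefficients are of
next-to-leading order, the labels 1 and 2 are interchanged with respect to that
reference, and the scales refer to $m_b(m_b)=4.2$~GeV.}\label{tab}
\end{table}

\subsection{Uncertainties}
The following errors are estimates of omitted terms, as is customary for the heavy-quark
expansion; they are not strict bounds.
\begin{itemize}
\item[(i)] {\it Higher orders in $\alpha_s$.} The scale variation in Table~\ref{tab} amounts
to $\pm0.004$. The leading-logarithmic coefficients $C_2=1.117$, $C_4=-0.027$ and
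$C_{10}=0.002$ \cite{BBNS} give $p_0=-0.022$. We take the entire next-to-leading
correction to $p_0$, i.e.\ $\pm0.008$, as the error.

\item[(ii)] {\it Hadronic effects.} Changing $\langle Q_S\rangle$ and
$\langle\tilde Q_S\rangle$ by $30\%$ relative to $\langle Q\rangle$ moves $p_{\rm had}$
between $-0.005$ and $-0.008$. Dropping the $R_i$ and $\tilde R_i$ terms and lowering $z$
to $0.05$ gives $-0.004$, while doubling them and raising $z$ to $0.085$ gives $-0.010$.
We may also take the denominator of (\ref{split}) from the measured
$\Delta\Gamma_s\approx0.08\,{\rm ps}^{-1}$ \cite{PDG}. With $f_{B_s}=230$~MeV,
$\lambda_c=0.041$ and a common bag factor of $0.8$ in the numerator, this gives $-0.009$.
To cover these variations and to leave room for gluon corrections and duality violation,
we assign a $100\%$ error, $\pm0.006$, to $p_{\rm had}$.

\item[(iii)] {\it Second order in the penguin couplings.} Apart from the small difference
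between the up- and charm-quark loops, these terms add $p'-2p^2$ to $p$. From
(\ref{form}) we find $p'\approx0.003\approx2p^2$, so that the net effect is below $0.001$.
\end{itemize}
Altogether, we obtain
\begin{equation}\label{pfinal}
p=-0.036\pm0.008_{\rm pert}\pm0.006_{\rm had}.
\end{equation}
Inserting this value and $2\delta\gamma=37$~mrad into (\ref{shift}) gives the result
announced in (\ref{main}).

\section{SAMPLES THAT ARE NOT PERFECTLY INCLUSIVE}\label{sec:acc}

An experiment has to correct each event for its efficiency, and a residual weight
$w(f)\neq1$ will remain. Since $w$ may depend on the hadronization, the heavy-quark
expansion does not apply to $p_w$. Nevertheless, its distance from $p$ can be bounded.

Let us introduce $|R\rangle=|P\rangle-(p+i\theta)|T\rangle$, where $\theta$ is any real
number. The definition of $p$ implies ${\rm Re}\,\langle T|\Theta|R\rangle=0$. We may
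therefore subtract from $w$ its mean value
$\bar w=\langle T|w|T\rangle/\langle T|T\rangle$:
\begin{equation}
p_w-p=\frac{{\rm Re}\,\langle T|w\Theta|R\rangle}{\langle T|w\Theta|T\rangle}
=\frac{{\rm Re}\,\langle T|(w-\bar w)\Theta|R\rangle}{D_w\,\bar w\,\|T\|^2}.
\end{equation}
As $\Theta$ is unitary, the Cauchy--Schwarz inequality yields
\begin{equation}\label{bound}
|p_w-p|\leq\frac{\Sigma\,\delta_w}{|D_w|},\qquad
\Sigma\equiv\frac{\|R\|}{\|T\|},\qquad
\delta_w\equiv\frac{\|(w-\bar w)T\|}{\bar w\,\|T\|}.
\end{equation}
This inequality is exact. The quantity $\delta_w$ is the relative r.m.s.\ spread of the
weight over the double-charm events, and $D_w$ is measured through
${\cal A}_{\Delta\Gamma}$.

The parameter $\Sigma^2$ is a ratio of two inclusive $b\to c\bar cs$ widths, which we estimate
at leading order. The colour sum for a width is
\begin{equation}
|x|^2\equiv3|x_1|^2+2\,{\rm Re}(x_1^\ast x_2)+3|x_2|^2.
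\end{equation}
Because of $W_{\rm LL}=W_{\rm RR}$, purely left- and right-handed charm currents have the
same phase-space factor. The triangle inequality then gives
\begin{equation}
\Sigma\leq\frac{|l-pC|+|r|}{|C|}=\frac{0.011+0.065}{1.79}=0.043.
\end{equation}
Including ${\rm Im}\,v=-0.015$, with $\theta={\rm Im}\,v/C_2$, raises this number to
$0.046$, and we shall use $\Sigma=0.05$. For the inclusive dilution,
$\Delta\Gamma_s/\Gamma_s\approx0.12$ \cite{PDG} and
${\rm BR}(b\to c\bar cs)\approx0.22$ \cite{BBD-DG} imply
\begin{equation}\label{D}
D\approx\frac{\Delta\Gamma_s}{2\Gamma_s\,{\rm BR}(b\to c\bar cs)}\approx0.27.
\end{equation}
For a nearly inclusive sample, we hence obtain
\begin{equation}\label{bound-num}
\left|\Delta\phi_s(w)-\Delta\phi_s\right|\lesssim7\,\mbox{mrad}\times\delta_w.
\end{equation}
An efficiency correction that is accurate to $5\%$ keeps the bias below the error in
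(\ref{main}), however it is correlated with the penguin amplitudes. The same numbers give
$\|P\|/\|T\|\leq|p+i\theta|+\Sigma\approx0.09$ and
$|p'|\leq\|P\|^2/(D\|T\|^2)\approx0.03$, which justifies the neglect of $p'\zeta^2$ in
(\ref{shift}).

Two limitations should be noted. First, (\ref{bound}) becomes much weaker if a whole class
of states is lost: omitting $10\%$ of the rate gives $\delta_w=1/3$ and a worst-case bias
of about 2~mrad. Charmonium final states should therefore be included with the
appropriate weights. Second, a CP-odd part $w_-$ of the weight adds the purely imaginary
term $\langle T|\Theta w_-|T\rangle$ to $\langle T|w\Theta|T\rangle$ in (\ref{Z2}). By the same inequality, the resulting
phase is at most the relative r.m.s.\ size of $w_-$ divided by $D$. In the worst case,
charge asymmetries of the detector have thus to be known at the $10^{-4}$ level.

\section{IMPACT ON THE SEARCH FOR NEW PHYSICS}\label{sec:NP}

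\subsection{The Standard-Model Reference Value}
Combining (\ref{NP}), (\ref{tan}), (\ref{shift}) and (\ref{pfinal}), the phase measured in
$B_s\to X_{c\bar c}$ is
\begin{equation}\label{eff}
\phi_s+\Delta\phi_s=\phi_s^{\rm NP}-2\delta\gamma\,(1.036\pm0.010).
\end{equation}
If $\delta\gamma$ is taken from other measurements, penguin effects limit the lower bound on
$\kappa_s$ in (\ref{NP}) only at the level of $4\times10^{-4}$. This is to be compared with
at least $2\times10^{-3}$ for $B^0_s\to J/\psi\phi$. The error of $\delta\gamma$ itself has to
be added in both cases.

On the other hand, if there is no new phase in $B^0_s$--$\bar B^0_s$ mixing, (\ref{eff})
determines $\delta\gamma$ with a theoretical error of $1\%$. The relation
$\delta\gamma=-\arg(1+\zeta)$ then gives
\begin{equation}
R_b=\frac{1-\lambda^2}{\lambda^2}\,\frac{\sin\delta\gamma}{\sin(\gamma-\delta\gamma)}
\end{equation}
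with the same theoretical accuracy, and without form factors or shape functions. This
side of the unitarity triangle governs the NP phase in $B^0_d$--$\bar B^0_d$ mixing, where the
difference between the inclusive and exclusive values of $|V_{ub}|$ was the main
obstacle in Ref.~\cite{RF}.

\subsection{Experimental Prospects}
For a small phase, the oscillating asymmetry is
$D\,(\phi_s+\Delta\phi_s)\sin(\Delta M_st)$. A background-free sample from $N_s$ produced
$B_s$ mesons then has the statistical error
\begin{equation}\label{stat}
\sigma(\phi_s)\approx\left[\tfrac12N_s\,{\rm BR}\,D^2\,\epsilon_{\rm rec}\,
\epsilon_{\rm tag}\right]^{-1/2},
\end{equation}
where $\epsilon_{\rm rec}$ is the effective reconstruction efficiency and
$\epsilon_{\rm tag}$ combines the tagging power with the loss from the time resolution.
For $X_{c\bar c}$, we have ${\rm BR}\,D^2\approx0.016$. For
$J/\psi[\to\ell^+\ell^-]\,\phi[\to K^+K^-]$, the corresponding figure cannot exceed the
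visible branching ratio of $6\times10^{-5}$ \cite{PDG}. At equal $\epsilon_{\rm tag}$, the
inclusive channel is therefore competitive even if only $0.4\%$ of its decays are
reconstructed.

About $1.9\times10^{11}$ $B_s$ mesons are expected at the FCC-ee \cite{FCC}. The
illustrative values $\epsilon_{\rm rec}=1\%$ and $\epsilon_{\rm tag}=10\%$ give
$\sigma(\phi_s)\approx0.8$~mrad. This estimate only counts events. The rejection of
double-charm decays of $B_d$ and $B_u$ mesons, the decay-time resolution and the
measurement of ${\cal A}_{\Delta\Gamma}$ to about $1\%$ require a detector study,
which we have not attempted.

\section{CONCLUSIONS AND OUTLOOK}\label{sec:concl}

The ratio of the $\sin(\Delta M_st)$ and $\sinh(\Delta\Gamma_st/2)$ terms in
$B_s\to X_{c\bar c}$ measures $\phi_s$ up to a shift that is governed by one real
parameter. Five sixths of this parameter are a ratio of short-distance coefficients, and
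the rest is suppressed by colour or chirality. Within the heavy-quark expansion, the shift
is $(-1.3\pm0.4)$~mrad. No control channel and no flavour symmetry are needed, and the
hadronic error is about ten times smaller than the $SU(3)$ error of the golden mode.

Our result does not predict the shift in $B^0_s\to J/\psi\phi$ itself. However, the
difference between the phases measured in the two channels would determine that shift and
test the $SU(3)$ method. On the theoretical side, the largest error in (\ref{main}) is now
perturbative. It can be reduced by isolating the $c\bar c$ cuts in the existing
higher-order calculations of $\Gamma_{12}$ \cite{NNLO}.

\end{document}
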